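# On the global Hadamard condition on asymptotically Lifshitz spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a real Klein-Gordon field on static, warped, asymptotically Lifshitz spacetimes of any dimension and any critical exponent $z>1$. For Dirichlet and Robin boundary conditions we prove that singularities are reflected at the Lifshitz boundary without diffraction, although the speed of light diverges there. This determines the wavefront set of the causal propagator, and it shows that ground and KMS states obey a global Hadamard condition. We then turn to mode-dependent Robin conditions, all of which admit locally Hadamard states. For flat, spherical and hyperbolic sections, they admit globally Hadamard states if and only if the Robin parameter is a polynomial in the Laplacian.

## I. Introduction

Lifshitz spacetimes realize the anisotropic scaling $t\mapsto\delta^zt$, $y\mapsto\delta y$, with $z>1$. They are not globally hyperbolic, so a field propagating on them requires a boundary condition at radial infinity. The admissible choices, and the instability of some of them, were studied by Keeler [2] and by Andrade and Ross [3]. De Souza Campos, Dappiaggi and Sina [1] considered three four-dimensional backgrounds with $z=2$, on which the radial equation is explicitly solvable. For Robin conditions without bound states, they constructed ground and KMS states of *local* Hadamard form.

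The local condition says nothing about a singularity once it has reached the boundary. A global description is available on asymptotically anti-de Sitter spacetimes [4–8] and, more recently, on spacetimes with a regular timelike boundary [9, 10]. These results do not apply to a Lifshitz boundary, and we know of no counterpart for it.

The obstruction is geometric. Only radial light rays reach the boundary, and the whole boundary at a given time is a single point of the optical metric [11, 12]. A signal can therefore enter at one point and leave at once from any other. At the tip of a cone, which is the limiting case $z=\infty$, this generally produces a singular diffracted wave [13].

We obtain two results.

1. **No diffracted singularity occurs for finite $z$.** The causal propagator is singular exactly at pairs of covectors joined by a reflected null geodesic. The two-point functions of ground and KMS states are singular exactly on the positive-frequency half of this set. This upgrades the local statement of [1] to a global one, and it extends it to every $z>1$, every dimension and every complete cross-section. States with the same singularities exist even when bound states are present.

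2. **The global condition selects the boundary conditions.** The study of mode-dependent Robin conditions was proposed in [1]. All those defined in Section III B admit locally Hadamard states. On the backgrounds of [1], they admit globally Hadamard states exactly when the Robin parameter is a polynomial in the angular eigenvalue.

The main step is an estimate for the radial equation at complex frequency and complex transverse momentum, in a strip of logarithmic width. A link between such strips and the propagation of singularities is classical in scattering theory [14]. Here the estimate must hold uniformly while the turning point approaches the boundary.

Section II describes the backgrounds and their light rays, and Section III the boundary conditions. The radial estimate is proved in Section IV and the reflection law in Section V. The two results above are established in Section VI.

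## II. Asymptotically Lifshitz spacetimes

### A. The backgrounds

Let $(\Sigma,h)$ be a complete, connected Riemannian manifold of dimension $d\ge1$, and put $K=(-\triangle_h)^{1/2}$. On $\mathcal M=\mathbb R\times(0,\infty)\times\Sigma$ we consider
$$ds^2=N(x)^2(-dt^2+dx^2)+r(x)^2h,\qquad P=\Box-U(x),$$
where $N,r>0$ and $U$ are smooth and real. The function $U$ contains the mass and the curvature coupling. Set
$$w=\frac{N^2}{r^2},\qquad V=\frac{(r^{d/2})''}{r^{d/2}}+N^2U,\qquad b=2-\frac2z\in(0,2).$$
We assume that $V$ and $w$ are bounded on $[1,\infty)$ and that, as $x\to0$,
$$(x\partial_x)^j(x^bw-w_0)\to0\quad(j=0,1,2),\qquad V=\frac{\nu^2/z^2-1/4}{x^2}+O(x^{-2+\delta_0}),\tag{2.1}$$
for some $w_0,\delta_0>0$ and $\nu\geq0$. We fix $X_0\le1$ such that
$$b/2\le-xw'/w\le2\quad\text{on }(0,X_0].\tag{2.2}$$

Lifshitz spacetime has $N=(zx)^{-1}$, $r=(zx)^{-1/z}$ and $\Sigma=\mathbb R^d$. It satisfies these assumptions with $\nu^2=U+(d+z)^2/4$.

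So do the backgrounds $\mathsf{Lif}_\kappa$, $\kappa\in\{-1,0,1\}$, of [1]. With unit length scale and curvature coupling $\xi_{\rm c}$, they have $z=2$ and
$$x=\frac1\kappa\log\Big(1+\frac{\kappa}{2r^2}\Big),\qquad w=r^2+\frac\kappa2,\qquad V=w\Big[(\nu^2-1)r^2+\kappa\big(\tfrac12-\xi_{\rm c}\big)\Big],$$
where $x=1/(2r^2)$ for $\kappa=0$.

### B. Reflected light rays

We write covectors as $-\omega\,dt+\xi\,dx+\eta$. They are null when $\omega^2=\xi^2+w|\eta|^2$, and both $\omega$ and $|\eta|$ are conserved along null bicharacteristics. Rays with $\eta\ne0$ never reach $x=0$.

Rays with $\eta=0$ are called *radial*. We continue the incoming radial ray $\{x=t_0-t,\ y=y_0\}$ by the outgoing one $\{x=t-t_0,\ y=y_0\}$, with the same $\omega$. This defines the *reflected flow*, parametrized by $t$. Let $\mathcal C$ be the set of pairs of nonzero null covectors over $\mathcal M$ lying on the same reflected ray, and let $\mathcal C^+$ be its part with $\omega>0$.

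**Lemma 1.** *For $X\le X_0$, a ray crosses $\{x\le X\}$ in a time at most $CX$, during which it travels at most $CX^{1/z}$ in $\Sigma$. The reflected flow is continuous and $\mathcal C$ is closed.*

*Proof.* Normalize $\omega=1$. Then $\dot x=\xi$ and $\dot\xi=-|\eta|^2w'/2$, so (2.2) gives
$$\frac{d}{dt}(x\xi)\ge\xi^2+\frac b4w|\eta|^2\ge\frac b4.$$
Since $|x\xi|\le X$, the time bound follows. Moreover $|\dot y|=w|\eta|\le\sqrt w$. Summing over the layers $x\sim2^{-j}X$ bounds the distance by $C\sum_j(2^{-j}X)^{1-b/2}\le CX^{1/z}$.

Continuity is in doubt only for rays converging to a radial one. These converge smoothly until they reach $x=X$. They leave $\{x\le X\}$ within the above bounds, with $\eta\to0$. Letting $X\to0$ proves continuity, and hence that $\mathcal C$ is closed. ∎

## III. Klein-Gordon field

### A. Reduction of the equation

With $\Psi=r^{-d/2}u$, the equation $P\Psi=0$ becomes
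$$\partial_t^2u+\mathcal Au=0,\qquad \mathcal A=-\partial_x^2+V+wK^2,$$
where $\mathcal A$ is symmetric on $C_0^\infty\subset L^2((0,\infty)\times\Sigma,\,dx\,d\mathrm{vol}_h)$. The rescaling does not affect wavefront sets, so we work with $u$.

### B. Boundary conditions

Let $\alpha=\pm\nu/z$. By (2.1), the equation $f''=Vf$ has a real solution near $0$ with $f\sim x^{1/2+\alpha}$ and $f'/f=O(1/x)$. We shrink $X_0$ so that $f>0$ on $(0,X_0]$, and extend $f$ to a smooth positive function that is constant for large $x$. Put
$$m=f^2,\qquad v=u/f,\qquad V_f=V-f''/f.$$
The function $V_f$ is bounded and vanishes on $(0,X_0]$. Using twisted derivatives as in [7], we define
$$\mathfrak a[u]=\int_0^\infty\Big(m\|\partial_xv\|^2+w\|Ku\|^2+V_f\|u\|^2\Big)dx+\langle v(0),\theta(K)v(0)\rangle,\tag{3.1}$$
with norms taken in $L^2(\Sigma)$. We consider two cases.

* **Dirichlet.** Here $\nu\ge0$, $\alpha=\nu/z$ and the last term is absent. We write $\theta=0$.
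* **Robin.** Here $0<\nu<1$, $\alpha=-\nu/z$, and $\theta$ is a real Borel function on $[0,\infty)$ that is bounded below and polynomially bounded.

On its maximal domain, $\mathfrak a$ is closed and bounded below. It defines a self-adjoint extension $A$ of $\mathcal A$. In the spectral representation of $K$, this is a direct integral of ordinary differential operators $A(k)$.

In the Robin case the boundary condition is $m\partial_xv=\theta(K)v$ at $x=0$. For a suitable $f$, the function $\theta$ is a positive multiple of $\cot\gamma$, where $\gamma$ is the parameter of [1]. A non-constant $\theta$ is a mode-dependent condition.

We say that the boundary condition is of *polynomial type* if it is Dirichlet, or if $\theta$ is a polynomial in $k^2$. This includes Neumann and all constant Robin conditions.

Let $I(x)=\int_0^xm^{-1}$ in the Robin case. Replacing $f$ by $f(1+cI)$ near $0$ replaces $\theta$ by $\theta-c$. We may therefore assume that $\theta\ge0$. For polynomial type we may also assume that either $\theta=0$, or $\theta$ is non-constant with positive leading coefficient.

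### C. The radial solution

Let the boundary condition be of polynomial type. For $\omega,k\in\mathbb C$ the radial equation is
$$\phi''+(p^2-V)\phi=0,\qquad p^2=\omega^2-k^2w.\tag{3.2}$$
On $(0,X_0]$, its solution obeying the boundary condition is $\phi=fv$, where
$$v(x)=1+\theta(k)I(x)-\int_0^x\frac{dx'}{m(x')}\int_0^{x'}mp^2v\,dx''.\tag{3.3}$$
The term $\theta I$ is omitted in the Dirichlet case. Since $\alpha>-1/z$, the function $mw$ is integrable at $0$ and $m^{-1}\int_0^xmw=O(x^{1-b})$. Hence the Volterra series converges, and $\phi$ is entire in $\omega^2$ and $k^2$.

For real $k$, such an entire solution yields a unitary eigenfunction expansion of $A(k)$ [15]. Thus solutions of $\partial_t^2u+Au=0$ are superpositions of the modes $e^{-i\omega t}\phi$. We shall also use the identity
$$m\bar vv'(x)=\theta(k)+\int_0^x\big(m|v'|^2-p^2|\phi|^2\big)dx'.\tag{3.4}$$

## IV. The radial equation at complex frequency and momentum

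In this section we show that the incoming part of $\phi$ controls the whole solution, even when $\omega$ and $k$ have logarithmically large imaginary parts. We first identify the relevant scales. We then treat the two sides of the turning point separately, and match them.

**Lemma 2.** *Let the boundary condition be of polynomial type. For every $\Lambda>0$ there is $X_\Lambda\le X_0/2$ with the following property. Fix $X\le X_\Lambda$, $C_0>0$, and $\varepsilon>0$ with $\varepsilon^2w(X)\le1/4$. Suppose that $\sigma=\operatorname{Re}\omega$ is large enough and that*
$$|\operatorname{Re}k|\le\varepsilon\sigma,\qquad|\operatorname{Im}\omega|,\ |\operatorname{Im}k|\le L:=\Lambda\log\sigma.\tag{4.1}$$
*Take $\operatorname{Re}p>0$. Then, for $x\in[X,2X]$ and every $q\in\mathbb C$ with $|q-p(x)|\le C_0$,*
$$\phi'-iq\phi\neq0,\qquad|\phi|\le|\phi'-iq\phi|.$$

All $o(1)$ terms below refer to $\sigma\to\infty$ and are uniform in the region (4.1). In Sections IV A–C, the constants $c,C$ do not depend on $\Lambda$, $X$ or the parameter $R$ introduced below, once $\sigma$ is large.

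### A. The scales

Put $k_1=\operatorname{Re}k$ and $p_0^2=\sigma^2-k_1^2w$. Let $x_0$ be the zero of $p_0^2$ in $(0,X_0]$, with $x_0=0$ if $k_1=0$. By (2.2) we have $x_0\le X/2$ and
$$p_0^2\asymp\sigma^2\frac{x-x_0}{x}\quad(x_0<x\le2X),\qquad-p_0^2\asymp k_1^2w\,\frac{x_0-x}{x_0}\quad(x<x_0).\tag{4.2}$$
Define
$$\ell=\max(x_0,1/\sigma),\qquad n=\sigma\ell\ge1,\qquad a=\ell n^{-2/3},\qquad\varrho=L\ell^{1/z}n^{-1/3}.$$
The length $a$ is the width of the transition region around $x_0$. It satisfies $\sigma^2a^3=\ell$ and $a\le\sigma^{-2/3}$. With $\vartheta=\min(1/3,1/z)$ we have
$$\varrho\le L\ell^\vartheta n^{-\vartheta}=L\sigma^{-\vartheta}=o(1).$$
This is where it matters that $z$ is finite.

Since $|k_1|\le C\sigma\ell^{b/2}$ and $L\le\sigma^{1/z}\le\sigma\ell^{b/2}$, we also have
$$|p^2-p_0^2|\le C\sigma L\,(1+\ell^{b/2}x^{-b}).\tag{4.3}$$
Finally, let $x_1=x_0+Ra$, where $R\ge1$ is a large constant to be fixed. Then $\ell\le x_1<X$ for large $\sigma$.

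### B. The oscillatory region

For $x\in[x_1,2X]$ write $x=x_0+a\zeta$, so that $\zeta\ge R$ and $x\le2\ell\zeta$. By (4.2) and (4.3),
$$\Big|\frac{p^2}{p_0^2}-1\Big|\le\frac{CLx^{1/z}}{\sigma(x-x_0)}\le C\varrho,\qquad|\operatorname{Im}p|\le\frac{CLx^{1/z-1/2}}{(x-x_0)^{1/2}}\le CL(x-x_0)^{\vartheta-1}.$$
Hence the phase $\Theta(x)=\int_{x_1}^xp$ obeys $|\operatorname{Im}\Theta|\le CL(x-x_0)^\vartheta$.

Choose $X_\Lambda$ so small that this bound gives $2|\operatorname{Im}\Theta|\le\frac16\log\sigma$ on $[x_1,2X]$. If $\zeta\le\sigma^{1/3}$, then $x-x_0\le\sigma^{-1/3}$ and $\operatorname{Im}\Theta=o(1)$. If $\zeta\ge\sigma^{1/3}$, then $\sigma^{1/6}\le\zeta^{1/2}$. In both cases
$$e^{2|\operatorname{Im}\Theta|}\le\min(2\zeta^{1/2},\sigma^{1/6}).\tag{4.4}$$

We now use the Liouville-Green method [16]. Let $y_\pm=p^{-1/2}e^{\pm i\Theta}$, and define $c_\pm$ by
$$\phi=c_+y_++c_-y_-,\qquad\phi'=c_+y_+'+c_-y_-'.$$
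Then $c_\pm'=\pm Dy_\mp\phi/2i$, where $D=V-p^{1/2}(p^{-1/2})''$.

By (2.1), $|\partial_x^jp^2|\le C\sigma^2x^{-j}$ for $j=1,2$. Together with (4.2), this gives $|D|\le C(x-x_0)^{-2}$ and
$$\frac{|p'|}{|p|^2}\le\frac C\zeta,\qquad\frac{|D|}{|p|}\,dx\le\frac{Cx^{1/2}\,dx}{\sigma(x-x_0)^{5/2}}\le C\frac{d\zeta}{\zeta^2}.\tag{4.5}$$
By (4.4), $\int_{x_1}^{2X}|D/p|\,e^{2|\operatorname{Im}\Theta|}dx\le CR^{-1/2}$. Gronwall's inequality yields
$$|c_\pm(x)-c_\pm(x_1)|\le CR^{-1/2}\big(|c_+(x_1)|+|c_-(x_1)|\big).\tag{4.6}$$

### C. The region near the boundary

Let $J=\operatorname{Im}(\bar\phi\phi')=\operatorname{Im}(m\bar vv')$ and $H=a|\phi'|^2+a^{-1}|\phi|^2$. We claim that, for fixed $R$,
$$J(x_1)=o(1)H(x_1).\tag{4.7}$$
We first prove the same relation at a point $x_2<x_1$, distinguishing two cases.

*Case $n\ge3$.* Here $\ell=x_0$. Take $x_2=x_0-a$, so that $x_2\ge x_0/2\ge a$. On $(0,x_2]$, (4.2) and (4.3) give $|p^2/p_0^2-1|\le C\varrho$, with $p_0^2<0$. Also $|k_1|\ge c\sigma^{1/z}$, so either $\theta=0$ or $\arg\theta(k)=o(1)$.

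All terms on the right of (3.4) therefore lie in a sector of opening $o(1)$ around the positive axis. It follows that, at $x_2$,
$$|J|\le o(1)|m\bar vv'|\le o(1)\big(|\phi\phi'|+C|\phi|^2/x_2\big)=o(1)H.$$

*Case $n<3$.* Here $a\asymp\ell\asymp1/\sigma$. For $x\le1/\sigma$ we have
$$|p^2|\le C\sigma^2(\sigma x)^{-b},\qquad|\operatorname{Im}p^2|\le C\varrho\,\sigma^2(\sigma x)^{-b}.$$
Take $x_2=c_0/\sigma$, with $c_0\le1$ so small that the integral operator in (3.3) has norm at most $1/4$ on $C[0,x_2]$. Put $Z=1+|\theta|I(x_2)$, with $Z=1$ if $\theta=0$. On $[0,x_2]$ we then have $|v|\le4Z/3$ and $|v-1-\theta I|\le Z/3$.

Suppose that $\theta\ne0$, so that $I(x_2)\asymp\sigma^{-2\nu/z}\asymp1/(\sigma m(x_2))$. If $|k_1|\le L^2$, then $\theta I(x_2)=o(1)$. Otherwise $\arg\theta=o(1)$. Either way,
$$|1+\theta I(x_2)|=(1+o(1))Z,\qquad|\operatorname{Im}\theta|\,I(x_2)=o(Z).$$

Whether or not $\theta$ vanishes, we conclude that $|v(x_2)|\ge Z/2$, and so $H(x_2)\ge c\sigma m(x_2)Z^2$. On the other hand, (3.4) gives
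$$|J(x_2)|\le|\operatorname{Im}\theta|+C\varrho Z^2\int_0^{x_2}\sigma^2(\sigma x)^{-b}m\,dx=o(1)\,\sigma m(x_2)Z^2.$$
Thus $J(x_2)=o(1)H(x_2)$ in this case too.

In both cases $x_1-x_2\le C_Ra$. On $[x_2,x_1]$, (4.2) and (4.3) give
$$|p^2|+|V|\le C_Ra^{-2},\qquad|\operatorname{Im}p^2|\le C\varrho\,a^{-2}.$$
By Gronwall's inequality, the values of $H$ on this interval are comparable to one another. Integrating $J'=-\operatorname{Im}(p^2)|\phi|^2$ proves (4.7).

### D. Matching

At $x_1$, the product $p_0a$ is bounded above and below by positive constants depending on $R$. Hence (4.7) implies that, at this point,
$$|\phi'\pm ip_0\phi|^2=|\phi'|^2+p_0^2|\phi|^2\pm2p_0J=(1+o(1))\big(|\phi'|^2+p_0^2|\phi|^2\big).$$
At the same point,
$$2|p|^{1/2}|c_\pm|=\Big|\phi'\pm ip\phi+\frac{p'}{2p}\phi\Big|.$$
By (4.5), $|c_+/c_-|=1+O(R^{-1})+o(1)$ at $x_1$. We fix $R$ so large that (4.6) gives $c_-\ne0$ and $|c_+|\le4|c_-|$ on $[x_1,2X]$.

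On $[X,2X]$ we have $|p|\asymp\sigma$ and $p'/p=O(1)$. Therefore
$$\phi'-iq\phi=\big(-2ip+O(1)\big)c_-y_-+O(1)\,c_+y_+.$$
By (4.4), $|c_+y_+|\le4\sigma^{1/6}|c_-y_-|$. It follows that $|\phi'-iq\phi|\ge c\sigma|c_-y_-|>0$, while $|\phi|\le5\sigma^{1/6}|c_-y_-|$. This proves Lemma 2. ∎

## V. Reflection of singularities

We now turn Lemma 2 into a propagation theorem. In the interior we use the theorem of Duistermaat and Hörmander [17]. For a solution $u$, it states that $\mathrm{WF}(u)$ and each Sobolev wavefront set $\mathrm{WF}_s(u)$ consist of null covectors and are invariant along null bicharacteristics. We also use that $\mathrm{WF}(u)$ is the closure of $\bigcup_s\mathrm{WF}_s(u)$.

Let $\mathcal H^{-\infty}$ be the union of the duals of the spaces $D(A^j)$. By elliptic regularity, it contains all compactly supported distributions on $(0,\infty)\times\Sigma$.

**Proposition 3.** *Let the boundary condition be of polynomial type, and let $u$ solve $\partial_t^2u+Au=0$ with Cauchy data in $\mathcal H^{-\infty}$. Then $\mathrm{WF}(u)$ is invariant under the reflected flow.*

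### A. Reduction

The part of $u$ with bounded spectral support for $A$ is smooth. The remainder is a sum of a positive-frequency and a negative-frequency solution, whose wavefront sets lie in $\{\omega>0\}$ and $\{\omega<0\}$ respectively. Integrating in $t$ does not change these sets, because $\omega\ne0$ on null covectors.

By complex conjugation, it is therefore enough to treat $u=e^{-it\sqrt A}u_0$, where $u_0\in D(A)$ has spectral support in $[1,\infty)$. By the symmetry $u(t)\mapsto\overline{u(-t)}$, it is enough to propagate regularity forward in time.

Suppose that the incoming radial ray arriving at $(t_0,y_0)$ does not meet $\mathrm{WF}(u)$. Put
$$B_\delta=\{|t-t_0|<\delta,\ \operatorname{dist}(y,y_0)<\delta\}.$$
For some $\delta>0$, the same holds for all incoming radial rays arriving in $\overline{B_{4\delta}}$. Our first aim is to show that the outgoing ray from $(t_0,y_0)$ misses every $\mathrm{WF}_s(u)$.

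Fix an integer $j\geq 4$, and choose the parameters in the following order.

1. Take $\Lambda=4j/\delta$.
2. Take $X\le X_\Lambda$ with $2X<\delta$. Put $Y=[X,2X]$, and fix an open interval $Y'$ whose closure lies in the interior of $Y$.
3. Take $\varepsilon$ with $\varepsilon^2w(X)\le1/4$, so small that $\mathrm{WF}(u)$ contains no covector over $Y\times\overline{B_{3\delta}}$ with $\omega>0$, $\xi<0$ and $|\eta|\le\varepsilon\omega$. This is possible by compactness.

### B. Multipliers

Let $G(x;\omega,k)$ be smooth, compactly supported in $(\omega,k)$ and even in $k$. Let $\check G(x;\tau,s)$ be its Fourier transform in $(\omega,k)$, suitably normalized. The operator that multiplies each mode by $G$ is
$$(Gu)(t,x)=\iint\check G(x;\tau,s)\cos(sK)\,u(t-\tau,x)\,d\tau\,ds.\tag{5.1}$$
Since $\Sigma$ is complete, $\cos(sK)$ is a contraction that enlarges supports by at most $|s|$ [18]. In particular, the norm of $G$ on
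$$\mathcal B=L^\infty\big(\mathbb R;L^2(Y\times\Sigma)\big)$$
is at most $\iint\sup_x|\check G|$. Both $u$ and $\partial_xu$ belong to $\mathcal B$.

Suppose that $G(x;\lambda\omega,\lambda k)$ stays bounded in $C_0^\infty$ as $\lambda\to\infty$. Up to $O(\lambda^{-\infty})$, only arbitrarily small $\tau$ and $s$ then contribute to (5.1), so the functional calculus on closed manifolds applies locally. Thus $G$ is locally a semiclassical pseudodifferential operator in $(t,y)$, with small parameter $1/\lambda$ and principal symbol $G(x;\omega,|\eta|)$ [19, Ch. 14].

Choose cutoffs $F,\widetilde F\in C_0^\infty(\{\frac12<\omega<2,\ |k|<\varepsilon\omega\})$, even in $k$, with $F=1$ near $(1,0)$ and $\widetilde F=1$ near $\operatorname{supp}F$. Write $F_\lambda(\omega,k)=F(\omega/\lambda,k/\lambda)$, define $\widetilde F_\lambda$ likewise, and set $u_\lambda=F_\lambda u$.

### C. The incoming amplitude

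For $x\in Y$ define recursively
$$q_0=p,\qquad e_l=q_l^2-iq_l'-p^2+V,\qquad q_{l+1}=q_l-\frac{e_l}{2p}.$$
These functions are holomorphic in the region (4.1). By induction, $q_l-p=O(1)$ and $e_l=O(\sigma^{1-l})$, with the corresponding symbol estimates for all derivatives.

Put $q=q_j$ and $\psi_\lambda=(\partial_x-iq)u_\lambda$. Then $\psi_\lambda=O(\lambda)$ in $\mathcal B$, and (3.2) gives
$$(\partial_x+iq)\psi_\lambda=e_ju_\lambda=O(\lambda^{1-j})\quad\text{in }\mathcal B.$$

Over $Y\times B_{3\delta}$, the family $\psi_\lambda$ is microlocally $O(\lambda^{-\infty})$ outside the outgoing sheet $\xi=p(x;\omega,|\eta|)$ above $\operatorname{supp}F$. Indeed, $u$ is microlocally smooth at non-null covectors, including $\pm dx$, and on the incoming sheet by the choice of $\varepsilon$. On the outgoing sheet, $\lambda^{-1}(\partial_x+iq)$ is elliptic. The semiclassical elliptic estimate gives
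$$\|\psi_\lambda\|_{L^2(Y'\times B_{2\delta})}=O(\lambda^{-j}).\tag{5.2}$$

### D. The outgoing ray

Every mode of $u$ is a multiple of $\phi$. Therefore
$$u_\lambda=G_\lambda\psi_\lambda,\qquad G_\lambda=T\widetilde F_\lambda,\qquad T=\frac{\phi}{\phi'-iq\phi}.\tag{5.3}$$
By Lemma 2, $T$ is holomorphic and bounded by $1$ within distance $\frac12\Lambda\log\lambda$ of $\operatorname{supp}\widetilde F_\lambda$, for large $\lambda$. We claim that
$$\sup_{x\in Y}|\check G_\lambda|\le\frac{C\lambda^2}{(1+|\tau|+|s|)^3}\Big(\lambda^{-\Lambda\max(|\tau|,|s|)/4}+\lambda^{-j}\Big).\tag{5.4}$$

The denominator comes from integration by parts, with Cauchy's estimates for the derivatives of $T$. For the last factor, take the variable, $\omega$ or $k$, that is dual to the larger of $|\tau|$ and $|s|$. Extend the cutoff to complex values of this variable by its Taylor polynomial of degree $j$. The $\bar\partial$-derivative of the extension is $O(\lambda^{-1-j}\log^j\lambda)$ in the strip. Now use Stokes' theorem to shift the contour by $\frac14\Lambda\log\lambda$, in the direction in which the exponential decays. The shifted integral gives the first term of (5.4), and the $\bar\partial$-term gives the second.

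Insert (5.4) into (5.1) and (5.3). By finite propagation speed, the region $|\tau|,|s|<\delta$ contributes on $B_\delta$ only through the values of $\psi_\lambda$ on $B_{2\delta}$, where (5.2) applies. On the complementary region, the kernel has $L^1$ norm $O(\lambda^{2-j})$. Hence
$$\|u_\lambda\|_{L^2(Y'\times B_\delta)}=O(\lambda^{3-j}).$$

Since $F=1$ near $(1,0)$, the solution $u$ is microlocally $H^{j-4}$ at the positive-frequency radial covectors over $Y'\times B_\delta$. The outgoing ray from $(t_0,y_0)$ crosses this set, so the whole ray misses $\mathrm{WF}_{j-4}(u)$. As $j$ was arbitrary, it misses every $\mathrm{WF}_s(u)$.

Finally, take a covector on this outgoing ray. By Lemma 1, it has a neighbourhood $\Gamma$ among null covectors which the backward flow carries into the complement of $\mathrm{WF}(u)$, on the incoming side. The non-radial points of $\Gamma$ miss $\mathrm{WF}(u)$ by interior propagation. The radial points miss every $\mathrm{WF}_s(u)$ by the argument just given. Thus $\Gamma$ is disjoint from the closure of $\bigcup_s\mathrm{WF}_s(u)$, and Proposition 3 follows. ∎

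## VI. Two-point functions for general boundary conditions

We first determine the singularities of the causal propagator, then those of the states, and finally we discuss mode-dependent conditions.

Put $\mathsf C(t)=\cos(t\sqrt A)$ and $\mathsf S(t)=\sin(t\sqrt A)/\sqrt A$. These are defined also when $A$ has negative spectrum. The causal propagator is $E=-\mathsf S(t-t')$. A two-point function is a positive bisolution $G$ with $G-G^{\mathsf T}=iE$.

We write $\mathrm{WF}'$ for the wavefront set with the sign of the second covector reversed. As in [5, 9], we call $G$ *globally Hadamard* if
$$\mathrm{WF}'(G)=\mathcal C^+.$$
We call it *locally Hadamard* if this holds near the diagonal, which is equivalent to the local Hadamard form [20].

### A. The causal propagator

**Theorem 4.** *For every boundary condition of polynomial type, $\mathrm{WF}'(E)=\mathcal C$.*

*Proof.* Since $E$ is a bisolution depending only on $t-t'$, its wavefront set contains only pairs of nonzero null covectors with the same $\omega$.

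For short times, compactly supported data evolve without reaching $x=0$. Near the diagonal, $E$ therefore coincides with the usual causal propagator of a small globally hyperbolic neighbourhood, whose wavefront set is the null geodesic relation [17, 20]. This remark holds for every boundary condition of Section III B.

Let $g\in\mathcal E'(\mathcal M)$ have small support. In a thin time slab around its support, $\mathrm{WF}(Eg)$ lies on rays meeting $\mathrm{WF}(g)$. Every reflected ray crosses this slab, so Proposition 3 gives
$$\mathrm{WF}(Eg)\subset\mathcal C\circ\mathrm{WF}(g).$$
A partition of unity extends this inclusion to all $g\in\mathcal E'(\mathcal M)$.

If a pair of null covectors lies outside the closed set $\mathcal C$, choose compactly supported microlocal cutoffs $Q,Q'$ that are elliptic at the two covectors and have small enough microsupports. Then $QEQ'$ maps $\mathcal E'$ into $C^\infty$. By the closed graph and kernel theorems its kernel is smooth. Thus $\mathrm{WF}'(E)\subset\mathcal C$.

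Conversely, take $g=\delta(t-t')\otimes u_1$, where $\mathrm{WF}(u_1)$ is a single direction. The solution $Eg$ is odd about $t'$, so it is singular at both null covectors above that direction. By Proposition 3, it is singular along both entire reflected rays. These rays have opposite signs of $\omega$, and $\mathrm{WF}(Eg)\subset\mathrm{WF}'(E)\circ\mathrm{WF}(g)$. Hence each covector on either ray is paired in $\mathrm{WF}'(E)$ with its starting covector. Every pair in $\mathcal C$ arises in this way. ∎

### B. Ground and KMS states

Suppose that $A\ge0$ has trivial kernel. The ground state and the KMS states are given by
$$G^+=\frac{e^{-i(t-t')\sqrt A}}{2\sqrt A},\qquad G^+_\beta=\frac1{2\sqrt A}\left(\frac{e^{-i(t-t')\sqrt A}}{1-e^{-\beta\sqrt A}}+\frac{e^{i(t-t')\sqrt A}}{e^{\beta\sqrt A}-1}\right).$$
We say that they *exist* when $C_0^\infty\subset D(A^{-\varsigma})$, with $\varsigma=1/4$ for $G^+$ and $\varsigma=1/2$ for $G^+_\beta$. These are the infrared convergence conditions for the mode integrals. On $\mathsf{Lif}_\kappa$ these are the states studied in [1]. For $\kappa=1$, the frequency in the time-dependent factor is shifted there, whereas we keep it unshifted, as the field equation requires.

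For arbitrary $A$, put $B=\max(A,1)^{1/2}$ and
$$G_*=\tfrac12\big(\mathsf C(t)-iB\mathsf S(t)\big)B^{-1}\big(\mathsf C(t')+iB\mathsf S(t')\big).$$
This is a positive bisolution with $G_*-G_*^{\mathsf T}=iE$, also when there are bound states. For Hadamard states of an unstable Robin field on half-Minkowski spacetime, see [21].

**Theorem 5.** *Let $G$ be $G_*$, or be $G^+$ or $G^+_\beta$ whenever these exist. For every boundary condition of Section III B, $G$ is locally Hadamard. For every boundary condition of polynomial type, $G$ is globally Hadamard.*

*Proof.* Let $G_>$ be given by the formula for $G^+$, restricted to the spectral subspace $A\ge1$. Then $G_*-G_>$ has bounded spectral support, so its kernel is smooth.

For $G^+$ and $G_\beta^+$, the difference $G-G_>$ is a function of $A$ and of $t-t'$. Locally in time, each of its time derivatives is bounded by $C_jA^{-2\varsigma}(1+A)^{-j}$ for every $j$.

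An elliptic parametrix writes any compactly supported distribution as $\mathcal A^jg_1+g_2$, with $j$ large, $g_1\in L^2$ compactly supported and $g_2\in C_0^\infty$. Hence $A^{-\varsigma}(1+A)^{-j}$ maps it into $L^2$. By the closed graph theorem this map is continuous on each Sobolev space of distributions with fixed compact support, for $j$ large enough. It follows that $G-G_>$ is smooth in these cases too.

The kernel $G_>$ is a bisolution depending only on $t-t'$, with positive time frequencies. Thus $\mathrm{WF}'(G_>)\subset\{\omega>0\}$ and $\mathrm{WF}'(G_>^{\mathsf T})\subset\{\omega<0\}$. The relation $G-G^{\mathsf T}=iE$ now gives
$$\mathrm{WF}'(G)=\mathrm{WF}'(E)\cap\{\omega>0\}.$$
Both claims follow from Theorem 4 and the remark on the diagonal in its proof. ∎

There is a simple existence criterion for Dirichlet and constant Robin conditions. Let $k_0=\inf\operatorname{spec}K$, and let $\phi_0$ be the radial solution with $\omega=0$ and $k=k_0$.

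If $\phi_0$ has a zero, cutting it off there gives a function of zero energy which is not an eigenfunction. Then $A(k_0)$, and by continuity in $k$ also $A$, has negative spectrum. If instead $\phi_0>0$, integration by parts gives
$$\mathfrak a[u]\ge\int_0^\infty\phi_0^2\,\|\partial_x(u/\phi_0)\|^2dx$$
on the form core of functions vanishing for large $x$. Thus $A\ge0$ exactly when $\phi_0$ has no zeros.

If moreover $\int^\infty\phi_0^{-2}<\infty$, the Cauchy-Schwarz inequality bounds local $L^2$ norms of $u$ by $C\,\mathfrak a[u]^{1/2}$. Then $C_0^\infty\subset D(A^{-1/2})$, and the ground state and all KMS states exist. By reduction of order, the integral cannot diverge for two independent positive solutions. So these states exist for every Dirichlet or constant Robin condition with $A\ge0$, with at most one exception.

On Lifshitz spacetime, this covers the Dirichlet condition for $\nu>0$ and every $\phi_0=x^{1/2-\nu/z}+cx^{1/2+\nu/z}$ with $c>0$. For the Neumann condition $c=0$, the form is a multiple of $\int\rho^{1-2\nu}|\nabla_{\rho,y}v|^2d\rho\,dy$, with $\rho=(zx)^{1/z}$. The weighted Hardy inequality then gives the same conclusion when $d>2\nu$, and in particular for all $d\ge2$.

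### C. Mode-dependent boundary conditions

**Theorem 6.** *Let $0<\nu<1$, and let $\theta$ be a Robin function as in Section III B. If a globally Hadamard two-point function exists, then $\theta(K)$ is a differential operator. For $\Sigma=\mathbb R^d$, $\mathbb S^d$ or $\mathbb H^d$, such a two-point function exists if and only if $\theta(K)$ is a polynomial in $\triangle_h$.*

*Proof.* Sufficiency is Theorem 5. For necessity, normalize $\theta\ge0$. The hypothesis implies $\mathrm{WF}'(E_\theta)\subset\mathcal C$. By Theorem 4, the same holds for the propagator $E_0$ defined by $\theta=0$.

Take $g,g'\in C_0^\infty(\Sigma)$ with disjoint supports. Let $\chi$ be the indicator function of $[X,2X]$, and define
$$\mathcal D(t)=\big\langle\chi\otimes g,\ (\mathsf S_0(t)-\mathsf S_\theta(t))\,\chi\otimes g'\big\rangle.$$
We compute the Laplace transform $\widehat{\mathcal D}(s)$, for real $s\to\infty$, in two ways.

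First choose $X<X_0/5$ so small that, by Lemma 1, no reflected ray joins the two supports in a time at most $3X$. Then $\mathcal D$ is smooth on $[0,3X]$.

Signals travel at unit speed in $x$. For $t<X$, the action of $\mathsf S(t)$ and $\mathsf C(t)$ on our data is therefore independent of $\theta$. The identity $\mathsf S(2t)=2\mathsf S(t)\mathsf C(t)$ and self-adjointness show that $\mathcal D=0$ on $[0,2X]$. Since $\mathcal D$ grows at most exponentially, integration by parts gives
$$\widehat{\mathcal D}(s)=O(s^{-\infty})\,e^{-2Xs}.\tag{6.1}$$

The values of $\mathcal D$ on $[0,3X]$, and hence (6.1), do not depend on the coefficients in $x\ge1$. Put $\mu=\nu/z$. We may thus assume that $w$ is integrable at infinity and that $V=(\mu^2-\frac14)x^{-2}$ for large $x$.

For large $s$, let $e_k$ be the positive, decaying solution of
$$e_k''=(V+k^2w+s^2)e_k,\qquad e_k/f\to1\ \text{ as }x\to0,$$
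and let $M_k=-\lim_{x\to0}m(e_k/f)'$. The Laplace transform of $\mathsf S$ is $(A+s^2)^{-1}$. The radial Green functions for the parameters $0$ and $\theta(k)$ differ by
$$e_k(x)e_k(x')\Big(\frac1{M_k}-\frac1{M_k+\theta(k)}\Big).$$
Consequently
$$\widehat{\mathcal D}(s)=\langle g,\Phi_s(K)g'\rangle,\qquad\Phi_s(k)=\frac{\theta(k)}{M_k(M_k+\theta(k))}\Big(\int\chi e_k\,dx\Big)^2.$$

For fixed $k$, the function $W=V-(\mu^2-\frac14)x^{-2}+k^2w$ satisfies $\int_0^\infty|W|\min(x,1/s)\,dx\to0$. The Volterra equation comparing $e_k$ with the modified Bessel function $\mathrm K_\mu$ has kernel bounded by $C|W|\min(x,1/s)$. Hence, uniformly in $x$,
$$e_k=(c_1+o(1))\,s^{\mu-1/2}\sqrt{sx}\,\mathrm K_\mu(sx).$$
Integrating the equation for $e_k/f$ gives
$$M_k=\int_0^\infty(s^2+k^2w+V_f)\,e_kf\,dx=(c_2+o(1))\,s^{2\mu}.$$
The positive constants $c_1,c_2$ do not depend on $k$. Thus $s^{3+2\mu}e^{2Xs}\Phi_s(k)\to c_3\theta(k)$ for every $k$, with $c_3>0$.

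The Wronskian identity
$$(e_ke_0'-e_k'e_0)(x)=k^2\int_x^\infty we_ke_0\ge0$$
shows that $e_k\le e_0$ and $M_k\ge M_0$. The convergence is therefore dominated by $C\theta(k)$, and
$$s^{3+2\mu}e^{2Xs}\,\widehat{\mathcal D}(s)\longrightarrow c_3\langle g,\theta(K)g'\rangle.$$
Comparison with (6.1) yields $\langle g,\theta(K)g'\rangle=0$.

So $\theta(K)$ does not enlarge supports, and by Peetre's theorem [22] it is a differential operator. It commutes with all isometries of $\Sigma$. On $\mathbb R^d$, $\mathbb S^d$ and $\mathbb H^d$, every such differential operator is a polynomial in the Laplacian [23]. ∎

## VII. Conclusion

On static, warped, asymptotically Lifshitz spacetimes with any $z>1$, singularities follow reflected null geodesics. For the Dirichlet condition with $\nu\ge0$, and for Robin conditions of polynomial type with $0<\nu<1$, ground and KMS states are globally Hadamard whenever they exist. Globally Hadamard states exist for all these conditions, with or without bound states.

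The global requirement is strictly stronger than the local one. For example, on $\mathsf{Lif}_1$, changing the Robin parameter in a single spherical harmonic preserves the existence of locally Hadamard states. By Theorem 6, it rules out every globally Hadamard state.

Our arguments use only the behaviour (2.1) of $w$ and $V$, so they also apply to some timelike naked singularities. Negative-mass Schwarzschild spacetime has $w\asymp x^{-3/2}$ and $V\sim-1/(4x^2)$, that is $z=4$ and $\nu=0$. Super-extremal Reissner-Nordström spacetime has $w\asymp x^{-4/3}$ and $V\sim-2/(9x^2)$, that is $z=3$ and $\nu=1/2$. Theorems 4 and 5 hold for a minimally coupled field on both.

We have not treated backgrounds without a warped product structure, or Robin parameters depending on the boundary point. Nor have we treated non-Dirichlet conditions for $1\le\nu<z$. In that range, for $z=2$ and $\nu>1$, constant Robin conditions are known to be unstable [1, 3].
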